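\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb R}\def\bS{\mathbb S}\def\bA{\mathbb A}\def\bB{\mathbb B}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}
\def\fb{\mathfrak b}\def\fr{\mathfrak r}\def\fq{\mathfrak q}
\def\d{\partial}\def\ep{\varepsilon}\def\vt{\vartheta}
\def\la{\langle}\def\ra{\rangle}\def\Id{{\rm Id}}
\renewcommand{\div}{{\rm div}\,}

\begin{document}

\title[Global solutions and diffusive limits for inviscid radiative flows]
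{Global solutions and diffusive limits for the inviscid equations of radiation hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a perfect fluid in $\R^3$ coupled to the Lorentz invariant radiative transfer equation, with no viscosity, heat conduction, added friction or moment closure. The medium is either absorbing with a frequency dependent opacity (Kramers' law is allowed), or gray with absorption and scattering.

We prove that small perturbations of a Planck equilibrium generate global strong solutions, uniformly in the photon mean free path. In the parabolic scaling, large ill-prepared data are allowed. The solutions then exist as long as those of the incompressible Navier-Stokes equations with Thomas' radiative viscosity, possibly for all time, and converge to them strongly, at a sharp rate. Sound waves are damped at the rate predicted by Weinberg. In the gray case we also justify the equilibrium and non-equilibrium diffusion limits, Doppler terms included, for large $H^3$ data on a uniform time interval.
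\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the equations of radiation hydrodynamics in their Lorentz invariant form. We want to show that radiation alone keeps a perfect fluid regular for all time near equilibrium, and to derive from the kinetic model the diffusion approximations that are used in its place.

Take the speed of light equal to $1$. The fluid is described by its rest mass density $n$, its temperature $\theta$ and the spatial part $u$ of its four-velocity, which are functions of $(t,x)\in\R_+\times\R^3$. The radiative intensity $I$ also depends on the direction $\omega\in\bS^2$ and on the frequency $\nu>0$. The Lorentz and Doppler factors are
$$\gamma:=\sqrt{1+|u|^2},\qquad D:=\gamma-u\cdot\omega .$$
An integral without differential is taken over the photon variables. The system reads (see \cite{MM,BD})
\begin{equation}\label{eq:RHD}\left\{\begin{array}{l}
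\d_t(n\gamma)+\div(nu)=0,\\[.7ex]
\d_t\bigl((e+p)\gamma u\bigr)+\div\bigl((e+p)u\otimes u\bigr)+\nabla p=-\int\omega S,\\[.7ex]
\d_t\bigl((e+p)\gamma^2-p\bigr)+\div\bigl((e+p)\gamma u\bigr)=-\int S,\\[.7ex]
\d_tI+\omega\cdot\nabla I=S.
\end{array}\right.\end{equation}
We fix $\bar n,\bar\theta>0$. Near $(\bar n,\bar\theta)$, the energy density $e(n,\theta)$ and the pressure $p(n,\theta)$ are assumed to be smooth and to satisfy Gibbs' relation and the usual stability conditions:
\begin{equation}\label{eq:thermo}
ne_n=e+p-\theta p_\theta,\qquad p_n>0,\qquad e_\theta>0,\qquad e+p>0.
\end{equation}
We consider two types of source $S$. In both, $a>0$ is the radiation constant.
\smallbreak\noindent{\bf (A)} \emph{Frequency dependent absorption.} With $B(\nu,\theta):=\frac{15a}{4\pi^5}\nu^3(e^{\nu/\theta}-1)^{-1}$,
$$S=D\,\sigma_a(n,\theta,D\nu)\bigl(B(\nu,\theta/D)-I\bigr).$$
We assume that $\bar\sigma(\nu):=\sigma_a(\bar n,\bar\theta,\nu)$ is positive and that, near $(\bar n,\bar\theta)$,
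\begin{equation}\label{eq:opacity}
|\d_{n,\theta}^\alpha(\nu\d_\nu)^k\sigma_a|\leq C_{\alpha,k}\,\bar\sigma(\nu)\ \hbox{ for all }\alpha,k,\qquad
\int_0^1(\bar\sigma+\bar\sigma^{-3})\,\nu^2d\nu<\infty.
\end{equation}
This covers Kramers' law $\sigma_a=n^2\theta^{-1/2}\nu^{-3}(1-e^{-\nu/\theta})$, which is neither bounded nor bounded away from $0$.
\smallbreak\noindent{\bf (G)} \emph{Gray absorption and scattering.} Here $I=I(t,x,\omega)$ has been integrated in frequency, $B(\theta):=a\theta^4/4\pi$, and
$$\begin{gathered}
S=D\sigma_a\bigl(B(\theta/D)-I\bigr)+D\sigma_s(K_uI-I),\\
K_uI(\omega):=\frac1{4\pi D^4}\int_{\bS^2}\varphi\Bigl(1-\frac{1-\omega\cdot\omega'}{DD'}\Bigr)D'^2I(\omega')\,d\omega',\qquad D':=\gamma-u\cdot\omega'.
\end{gathered}$$
The coefficients $\sigma_a>0$ and $\sigma_s\geq0$ are smooth functions of $(n,\theta)$. The phase function $\varphi\geq0$ is smooth on $[-1,1]$ with mean value $1$; Thomson scattering corresponds to $\varphi(s)=\frac34(1+s^2)$. In the frame of the fluid, the argument of $\varphi$ is the cosine of the scattering angle and $D^{-2}d\omega$ is the element of solid angle. Hence
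\begin{equation}\label{eq:K}
\textstyle\int D^{-2}=4\pi,\qquad K_uD^{-4}=D^{-4},\qquad\int D^2(K_uI-I)=0.
\end{equation}

The behavior of \eqref{eq:RHD} in an opaque medium has long been understood at the formal level. Thomas \cite{Th} and Weinberg \cite{We} found that photons make the fluid viscous and heat conducting; the resulting attenuation of sound is known as Silk damping \cite{Si}. Dispersion relations for the linearized gray system have recently been computed by Gavassino \cite{Ga}. The diffusion regimes with large light speed have been derived by Lowrie, Morel and Hittinger \cite{LMH} and by Buet and Despr\'es \cite{BD}.

The rigorous results that we know of concern simplified models. Diffusive limits for weak solutions of a viscous model are studied in \cite{DN}. Danchin and Ducomet \cite{DD}, whose work is our starting point, justified such limits globally in time for small data with critical regularity, for a viscous barotropic fluid and the gray $P1$ approximation. Global solutions of a viscous $P1$ model with temperature are constructed in \cite{JLN}. For inviscid fluids, one has local existence and blow-up results \cite{ZJ}, and global results for reduced models in dimension one \cite{LPV}, with radial symmetry \cite{ZZ}, or with an added friction \cite{BDN}. Ju, Li and Zhang \cite{JLZ1,JLZ2} justified the two diffusion limits locally in time for the gray kinetic model without Doppler terms. In the equilibrium regime they get a rate of convergence, for $H^{36}$ data with $I_0-B(\theta_0)$ small. As they point out, some convection terms of the physical limit system are then missing.

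The Doppler factor matters even more for large times. If $D$ is replaced by $1$, then every solenoidal velocity field is a steady solution of the linearized equations. We shall see that the true system has no undamped mode. Our results are the following.
\begin{itemize}
\item Planck equilibria are asymptotically stable for \eqref{eq:RHD}. At low frequencies, smallness is only required in the critical space $\dot H^{1/2}$ (Theorem \ref{th:global}).
\item When the mean free path goes to $0$, the flow is governed by the incompressible Navier-Stokes-Fourier equations and by damped sound waves, with the coefficients of Thomas and Weinberg. This holds for large ill-prepared data on the whole lifespan of the limit flow, and uniformly on $\R_+$ if that flow is global (Theorem \ref{th:NS} and Corollary \ref{c:NS}). This is our main result.
\item In case (G), the equilibrium and non-equilibrium limits of \cite{LMH,BD} hold locally in time for $H^3$ data of any size (Theorem \ref{th:LMH}).
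\end{itemize}
To our knowledge, these are the first global existence theorem for \eqref{eq:RHD} and the first derivation of radiative viscosity for the nonlinear equations. We do not treat scattering combined with frequency dependent opacities.

\section{Formal asymptotics}\label{s:formal}

In case (G), the operator $K_0$ acts on spherical harmonics of degree $\ell$ as multiplication by $\varphi_\ell:=\frac12\int_{-1}^1\varphi P_\ell\,ds$, where $P_\ell$ is the Legendre polynomial. Note that $\varphi_0=1$ and $\sup_{\ell\geq1}\varphi_\ell<1$.

\subsection{Large light speed}
Consider case (G) with light speed $\ep^{-1}$. This amounts to the substitution
\begin{equation}\label{eq:subst}
\d_t\to\ep\d_t,\qquad u\to\ep u,\qquad e\to\ep^{-2}n+e,\qquad(\sigma_a,\sigma_s)\to\ep^{-1}(\sigma_a^\ep,\sigma_s^\ep),
\end{equation}
after which $e$ is the internal energy density, $\gamma=\sqrt{1+\ep^2|u|^2}$ and $D=\gamma-\ep u\cdot\omega$. We get
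\begin{equation}\label{eq:RHDc}\left\{\begin{array}{l}
\d_t(n\gamma)+\div(nu)=0,\\[.7ex]
\d_t\bigl((n+\ep^2(e+p))\gamma u\bigr)+\div\bigl((n+\ep^2(e+p))u\otimes u\bigr)+\nabla p=-\int\omega S,\\[.7ex]
\d_t\bigl(\frac{n\gamma|u|^2}{1+\gamma}+(e+p)\gamma^2-p\bigr)+\div\bigl(\bigl(\frac{n|u|^2}{1+\gamma}+(e+p)\gamma\bigr)u\bigr)=-\ep^{-1}\int S,\\[.7ex]
\ep\d_tI+\omega\cdot\nabla I=S=\ep^{-1}D\bigl(\sigma_a^\ep(B(\theta/D)-I)+\sigma_s^\ep(K_{\ep u}I-I)\bigr).
\end{array}\right.\end{equation}
As $\ep\to0$, one expects $I$ to approach an isotropic state $E_r/4\pi$, and
\begin{equation}\label{eq:flux}
\frac1\ep\int\omega I\ \longrightarrow\ \frac43E_ru-\frac{\nabla E_r}{3\sigma_1}\quad\hbox{with}\quad\sigma_1:=\sigma_a^0+(1-\varphi_1)\sigma_s^0.
\end{equation}
The term $\frac43E_ru$ is due to the Doppler effect. The conservation laws then give
\begin{equation}\label{eq:LMH}\left\{\begin{array}{l}
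\d_tn+\div(nu)=0,\\[.7ex]
\d_t(nu)+\div(nu\otimes u)+\nabla(p+\frac13E_r)=0,\\[.7ex]
\d_t(\frac12n|u|^2+e+E_r)+\div\bigl((\frac12n|u|^2+e+p+\frac43E_r)u\bigr)=\div\bigl(\frac1{3\sigma_1}\nabla E_r\bigr).
\end{array}\right.\end{equation}
The \emph{equilibrium regime} is $(\sigma_a^\ep,\sigma_s^\ep)=(\sigma_a,\ep^k\sigma_s)$ for a fixed integer $k\geq0$. The system is then closed by
\begin{equation}\label{eq:eq}E_r=a\theta^4.\end{equation}
The \emph{non-equilibrium regime} is $(\sigma_a^\ep,\sigma_s^\ep)=(\ep^2\sigma_a,\sigma_s)$, and the closure is
\begin{equation}\label{eq:noneq}
e_\theta(\d_t\theta+u\cdot\nabla\theta)+\theta p_\theta\div u=\sigma_a(E_r-a\theta^4).
\end{equation}

\subsection{The viscous regime}\label{ss:viscous}
System \eqref{eq:LMH} does not dissipate vorticity. To see radiative viscosity, one has to follow slow flows over long times. So we go back to \eqref{eq:RHD}, in case (A) or (G), perform only the substitution
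\begin{equation}\label{eq:parabolic}
\d_t\to\ep\d_t,\qquad S\to\ep^{-1}S,
\end{equation}
and consider fluctuations of size $\ep$. Let us introduce the following constants, where $e,p$ and their derivatives are evaluated at $(\bar n,\bar\theta)$:
$$\begin{gathered}
r:=\tfrac43a\bar\theta^4,\qquad h:=e+p+r,\qquad\chi:=\bar np_n,\qquad\varpi:=\bar\theta p_\theta+r,\qquad C_v:=\bar\theta e_\theta+3r,\\
C_p:=C_v+\varpi^2/\chi,\qquad\lambda:=\varpi/C_v,\qquad c_s^2:=(\chi+\lambda\varpi)/h.
\end{gathered}$$
In case (G), set $\tau_\ell:=(\sigma_a+(1-\varphi_\ell)\sigma_s)^{-1}$, evaluated at $(\bar n,\bar\theta)$. In case (A), all the $\tau_\ell$ are equal to the Rosseland mean free path $\int\bar\sigma^{-1}\d_\theta B(\nu,\bar\theta)\big/\int\d_\theta B(\nu,\bar\theta)$. The shear viscosity, bulk viscosity and conductivity of \cite{Th,We} are
$$\mu:=\tfrac4{15}a\bar\theta^4\tau_2,\qquad\mu_b:=4a\bar\theta^4\tau_0\bigl(\tfrac13-\lambda\bigr)^2,\qquad\kappa:=\tfrac43a\bar\theta^3\tau_1.$$
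One expects that $u\simeq\ep\bar v$ and $\theta\simeq\bar\theta(1+\ep\bar\vt)$, with
\begin{equation}\label{eq:NSF}\left\{\begin{array}{l}
h(\d_t\bar v+\bar v\cdot\nabla\bar v)+\nabla\pi=\mu\Delta\bar v,\qquad\div\bar v=0,\\[.7ex]
C_p(\d_t\bar\vt+\bar v\cdot\nabla\bar\vt)=\bar\theta\kappa\Delta\bar\vt,
\end{array}\right.\end{equation}
up to sound waves with speed $c_s/\ep$ and diffusivity
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac1{2h}\Bigl(\frac43\mu+\mu_b+\bar\theta\kappa\,\frac{(\lambda-c_s^2)^2}{c_s^2}\Bigr)\cdotp
\end{equation}

The paper unfolds as follows. Section \ref{s:frame} sets the framework and Section \ref{s:linear} contains the linear analysis. Global existence is proved in Section \ref{s:global}. The viscous regime is justified in Section \ref{s:NS}, and the two regimes with large light speed in Section \ref{s:LMH}. Local existence is dealt with in the appendix.

\section{Functional framework and overview of the method}\label{s:frame}

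\subsection{Reformulation of the system}
Let $\bar B$ and $\beta$ be the values of $B$ and $\theta\d_\theta B$ at $\bar\theta$. We endow the space of photon variables with the measure $dm:=\beta\,d\omega\,d\nu$ in case (A), and $dm:=\beta\,d\omega$ in case (G). Its total mass is $3r$. With the convention that $\bar\sigma=1$ in case (G), we set
$$\cH:=L^2(m),\qquad\cH_\pm:=L^2(\bar\sigma^{\pm1}m).$$
The bracket $\la\cdot,\cdot\ra$ stands for the scalar product of $\cH$ and for the duality between $\cH_-$ and $\cH_+$. Note that $\cH_+\cap\cH_-\subset\cH$.

Our unknown is $W=(w,j)$, where $j:=(I-\bar B)/\beta$ and $w=(\rho,v,\vt)\in\R^5$ is the affine function of the conserved densities of matter defined by
\begin{equation}\label{eq:w}
n\gamma=\bar n(1+\rho),\quad(e+p)\gamma u=(h-r)v,\quad(e+p)\gamma^2-p=e(\bar n,\bar\theta)+(h-\varpi)\rho+(C_v-3r)\vt.
\end{equation}
By \eqref{eq:thermo} we have $\bar ne_n=h-\varpi$, so the map $(n/\bar n-1,u,\theta/\bar\theta-1)\mapsto w$ is tangent to the identity at $0$. We endow $\R^5$ with the scalar product
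$$\la w,w'\ra:=\chi\rho\rho'+(h-r)\,v\cdot v'+(C_v-3r)\vt\vt',$$
to which all adjoints refer, and we set
$$Jw:=\vt+\omega\cdot v,\quad\hbox{so that}\quad J^*j=\Bigl(0,\frac{\la j,\omega\ra}{h-r},\frac{\la j,1\ra}{C_v-3r}\Bigr)\cdotp$$
Let $\fb(w):=(B(\theta/D)-\bar B)/\beta$, omitting the variable $\nu$. Let $\cA(w)$ be the multiplication by $D\sigma_a(n,\theta,D\nu)$ in case (A), and $\cA(w):=D(\sigma_a+\sigma_s(\Id-K_u))$ in case (G). Then \eqref{eq:RHD} becomes
\begin{equation}\label{eq:W}\left\{\begin{array}{l}
\d_tw+\sum_i\d_iF_i(w)=J^*\cS,\\[.7ex]
\d_tj+\omega\cdot\nabla j=-\cS,\qquad\qquad\cS:=\cA(w)(j-\fb(w)),
\end{array}\right.\end{equation}
with smooth fluxes $F_i$ vanishing at $0$. For a family $(A_i)_{1\leq i\leq3}$ we write $A(\xi):=\sum\xi_iA_i$ and $A(\nabla):=\sum A_i\d_i$.

\begin{Lemma}\label{l:structure}
The following holds on a small ball $\cO\subset\R^5$ centered at $0$.
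\begin{enumerate}
\item We have $F_i(w)=A_iw+Q_i(w)$ with $Q_i(w)=O(|w|^2)$, $A_i^*=A_i$ and
$$\la A(\xi)w,w\ra=2(\chi\rho+(\varpi-r)\vt)\,\xi\cdot v.$$
There is a smooth positive symmetric matrix $\Sigma(w)$ such that $\Sigma(0)=\Id$ and all the $\Sigma(w)F_i'(w)$ are symmetric.
\item The map $\fb:\cO\to\cH_+$ is smooth, $\fb(0)=0$ and $\fb'(0)=J$.
\item The map $\cA:\cO\to{\mathcal L}(\cH_+;\cH_-)$ is smooth, $\la\cA(w)g,g\ra\geq c\|g\|_{\cH_+}^2$, and $\cA_0:=\cA(0)$ is symmetric.
\item If $Y,Y'$ are spherical harmonics and $Y$ has degree $\ell$, then $Y$ and $\cA_0^{-1}Y$ belong to $\cH_+\cap\cH_-$, and $\la\cA_0^{-1}Y,Y'\ra=\tau_\ell\la Y,Y'\ra$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\d_\star:=\gamma\d_t+u\cdot\nabla$, $\nabla_\star:=\nabla+\gamma^{-1}u\,\d_t$ and $M_u:=\Id-\gamma^{-2}u\otimes u$. We project the energy-momentum balance on the four-velocity and on its orthogonal complement, and multiply the second equation so obtained by $M_u$. Using \eqref{eq:thermo} and $M_u(\nabla p+u\d_\star p)=\nabla_\star p$, we find
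\begin{equation}\label{eq:sym}\left\{\begin{array}{l}
n^{-1}p_n\d_\star n+p_n\nabla_\star\cdot u=0,\\[.7ex]
(e+p)M_u\d_\star u+p_n\nabla_\star n+p_\theta\nabla_\star\theta=-M_u\int(\omega-Du)S,\\[.7ex]
\theta^{-1}e_\theta\d_\star\theta+p_\theta\nabla_\star\cdot u=-\theta^{-1}\int DS.
\end{array}\right.\end{equation}
This system is symmetric. At the reference state and in the variables $(n/\bar n,u,\theta/\bar\theta)$, the matrix of the time derivatives is that of our scalar product. Changing variables gives (1).

In case (A), \eqref{eq:opacity} implies that $\bar\sigma(D\nu)\approx\bar\sigma(\nu)$ and that $\bar\sigma^{\pm1}$ grows at most polynomially at infinity. Moreover $\beta\approx\nu^2(1+\nu)^2e^{-\nu/\bar\theta}$, so $\bar\sigma+\bar\sigma^{-3}\in L^1(m)$. If $\cO$ is small enough, then $|\d_w^\alpha\fb|\leq C_\alpha e^{\nu/(4\bar\theta)}$ and $|\d_w^\alpha\cA|\leq C_\alpha\bar\sigma$. As $\cA_0=\bar\sigma$ and $\theta/D=\bar\theta(1+Jw)+O(|w|^2)$, items (2) to (4) follow. In case (G), the kernel of $K_u$ is smooth in $u$, and $\cA_0=\tau_\ell^{-1}$ on harmonics of degree $\ell$. Coercivity persists for small $w$ by continuity.
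\end{proof}

The dissipated quantity is $g:=j-Jw$. In terms of it,
\begin{equation}\label{eq:R}
\cS=\cA_0g+R(w,g),\qquad R(w,g):=(\cA(w)-\cA_0)g+\fr(w),
\end{equation}
where $\fr(w):=\cA(w)(Jw-\fb(w))$ is smooth with values in $\cH_-$, and is $O(|w|^2)$.

\subsection{Functional spaces}
Norms of $W$ are those of $\R^5\times\cH$-valued functions. A subscript $\pm$ indicates values in $\cH_\pm$, as in $H^s_\pm:=H^s(\R^3;\cH_\pm)$. We set $\Lambda:=(-\Delta)^{1/2}$, $L^p_T(X):=L^p(0,T;X)$ and
$$E^s_T:=L^\infty_T(\dot H^s)\cap L^2_T(\dot H^{s+1}),\quad\hbox{so that}\quad E_T^{1/2}\hookrightarrow L^4_T(\dot H^1)\hookrightarrow L^4_T(L^6).$$
By a \emph{solution} of \eqref{eq:W} on $[0,T]$, we mean one such that $W\in\cC([0,T];H^3)$, $j\in L^2_T(H^3_+)$, and $w$ takes its values in a compact subset of $\cO$. Our basic norm is
$$\|W\|_{X_T}^2:=\sup_{[0,T]}\|W\|_{H^2}^2+\int_0^T\bigl(\|\nabla w\|_{H^1}^2+\|g\|_{H^2_+}^2\bigr)dt.$$
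For vector or operator valued functions, let $\|\phi\|_Y:=\|\phi\|_{L^6}+\|\nabla\phi\|_{H^1}$. On $H^2$, this norm is equivalent to $\|\nabla\phi\|_{H^1}$. Leibniz' rule and Sobolev embeddings give
\begin{equation}\label{eq:prod}
\|\phi\|_{L^\infty}\lesssim\|\phi\|_Y,\qquad\|\phi\psi\|_{\mathcal Z}\lesssim\|\phi\|_Y\|\psi\|_{\mathcal Z}\quad\hbox{for }{\mathcal Z}=Y,\ H^2,\ L^2,\ \dot H^1,\ \dot H^{1/2},
\end{equation}
the last case being obtained by interpolation. If $\Phi$ is smooth and $\Phi(0)=0$, then $\|\Phi(w)\|_Y\lesssim\|w\|_Y$ for small $w\in Y$.

\subsection{Strategy}
The proof of the main result has three steps.
\begin{itemize}
\item Step 1: we show that the dissipation of $g$ controls all of $\nabla w$. We use an interaction functional, as is customary for partially dissipative systems \cite{SK,HN,Y} and for kinetic equations \cite{Guo}. A related mechanism is known for the Euler-Vlasov-Fokker-Planck system \cite{CDM,LNX}.
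\item Step 2: we prove that the flow is Lipschitz in $H^2$, with a constant that depends only on the scaling invariant norm $L^4(L^6)$ of $w$. Applied to translates of one solution, this gives all the bounds we need, with no spectral gap and no smallness in $\dot H^{1/2}$.
\item Step 3: we control that norm by comparison with \eqref{eq:NSF}. We combine a Chapman-Enskog corrector, a change of unknowns close to the identity as in \cite[App. A]{DD}, and the dispersion of sound waves. The last idea comes from the low Mach number limit \cite{DG,D}. Large data results in the same spirit for Boltzmann type equations may be found in \cite{GT,GL,CGT}.
\end{itemize}

\section{Uniform estimates for the linearized equations}\label{s:linear}

In this section, $Q=(Q_i)$ and $R$ are given source terms, and we consider
\begin{equation}\label{eq:lin}\left\{\begin{array}{l}
\d_tw+A(\nabla)w+\div Q=J^*(\cA_0g+R),\\[.7ex]
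\d_tj+\omega\cdot\nabla j=-(\cA_0g+R),\qquad\qquad g=j-Jw.
\end{array}\right.\end{equation}
Taking the scalar product with $(w,j)$ yields
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|W\|_{L^2}^2+\int\la\cA_0g,g\ra\,dx=\int\Bigl(\sum_i\la Q_i,\d_iw\ra-\la R,g\ra\Bigr)dx.
\end{equation}

\subsection{Macroscopic and microscopic unknowns}
The total mass, momentum and energy are encoded in $w+J^*j$. With $G:=\Id+J^*J$, we set
\begin{equation}\label{eq:y}
y:=G^{-1}(w+J^*j)=w+G^{-1}J^*g,\qquad f:=j-Jy=g-JG^{-1}J^*g,
\end{equation}
$$\bA_i:=G^{-1}(A_i+J^*\omega_iJ),\qquad\cT_i:=\omega_iJ-J\bA_i.$$
Let us add $J^*$ times the second line of \eqref{eq:lin} to the first one, and substitute $j=Jw+g$ and $w=y-G^{-1}J^*g$. Then we subtract $J$ times the result from the second line. We obtain
\begin{gather}
\d_ty+\bA(\nabla)y=Z,\qquad Z:=-G^{-1}\sum_i\d_i(\cT_i^*g+Q_i),\label{eq:macro}\\
(\d_t+\omega\cdot\nabla)f+\cT(\nabla)y+\cA_0g+R=-JZ.\label{eq:micro}
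\end{gather}
In the rest of this section, $(\rho,v,\vt)$ are the components of $y$, and $q=q(y):=\chi\rho+\varpi\vt$ is the fluctuation of the total pressure. As $m$ has mass $3r$, we have
$$\la Gy,y\ra=\chi\rho^2+h|v|^2+C_v\vt^2,\qquad\la G\bA(\xi)y,y\ra=2q\,\xi\cdot v.$$
Therefore $\bA(\xi)y=(\xi\cdot v,\,h^{-1}q\,\xi,\,\lambda\,\xi\cdot v)$, and
\begin{equation}\label{eq:T}
\cT(\xi)y=\Bigl(\frac13-\lambda\Bigr)\xi\cdot v+\Bigl(\vt-\frac qh\Bigr)\omega\cdot\xi+\Bigl((\omega\cdot\xi)(\omega\cdot v)-\frac{\xi\cdot v}3\Bigr)\cdotp
\end{equation}
The three terms are spherical harmonics of degree $0$, $1$ and $2$. The mean value of $(\omega\cdot\xi)^2(\omega\cdot v)^2$ on $\bS^2$ is $\frac1{15}(|\xi|^2|v|^2+2(\xi\cdot v)^2)$. So Lemma \ref{l:structure} gives
\begin{equation}\label{eq:GK}
\la\cA_0^{-1}\cT(\xi)y,\cT(\xi)y\ra=\mu_b(\xi\cdot v)^2+\bar\theta\kappa|\xi|^2\Bigl(\vt-\frac qh\Bigr)^2+\mu\Bigl(|\xi|^2|v|^2+\frac{(\xi\cdot v)^2}3\Bigr)\cdotp
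\end{equation}
The same formula with all the $\tau_\ell$ replaced by $1$ gives $\|\cT(\xi)y\|_\cH^2$.

\subsection{Dissipation of the fluid unknowns}
\begin{Proposition}\label{p:hypo}
There is a quadratic form $\cK$, bounded on $H^1$, such that the solutions of \eqref{eq:lin} satisfy
$$\frac d{dt}\cK(W)+c\|\nabla w\|_{L^2}^2\leq CN_0^2,\qquad N_0:=\|g\|_{H^1_+}+\|R\|_{L^2_-}+\|\div Q\|_{L^2}.$$
\end{Proposition}
\begin{proof}
The operators $J$ and $\cT_i$ take their values in $\cH_+\cap\cH_-$. Hence $\|f\|_{H^1_+}+\|Z\|_{L^2}\lesssim N_0$ and $\|\d_ty\|_{L^2}\lesssim\|\nabla y\|_{L^2}+N_0$. We use \eqref{eq:micro} and \eqref{eq:macro}, and integrate by parts the terms containing $\nabla\d_ty$. This gives
$$\begin{aligned}
\frac d{dt}\int\la f,\cT(\nabla)y\ra\,dx+\|\cT(\nabla)y\|_{L^2}^2&\lesssim N_0\bigl(\|\nabla y\|_{L^2}+N_0\bigr),\\
\frac d{dt}\int v\cdot\nabla q\,dx+h^{-1}\|\nabla q\|_{L^2}^2&\lesssim\bigl(\|\nabla v\|_{L^2}+N_0\bigr)\|\nabla y\|_{L^2}.
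\end{aligned}$$
By Plancherel's theorem, $\|\cT(\nabla)y\|_{L^2}^2\gtrsim\|\nabla v\|_{L^2}^2+\|\nabla(\vt-q/h)\|_{L^2}^2$. Since $\chi>0$, the quantities $v$, $\vt-q/h$ and $q$ determine $y$. So, for $\cK:=\int(\la f,\cT(\nabla)y\ra+\eta_1v\cdot\nabla q)\,dx$ with $0<\eta_1\leq1$, we have
$$\frac d{dt}\cK+c\|\nabla v\|_{L^2}^2+c\eta_1\|\nabla y\|_{L^2}^2\leq C\bigl(\eta_1\|\nabla v\|_{L^2}+N_0\bigr)\|\nabla y\|_{L^2}+CN_0^2.$$
We conclude by taking $\eta_1$ small, and using Young's inequality and $\|\nabla w\|_{L^2}\lesssim\|\nabla y\|_{L^2}+N_0$.
\end{proof}

\subsection{The transport coefficients}
The matrix $\bA(\xi)$ is symmetric for $\la G\cdot,\cdot\ra$. Its eigenvalues are $c_k|\xi|$, $k\in\{0,+,-\}$, with $c_0=0$ and $c_\pm=\pm c_s$. The spectral projectors $\Pi_k(\xi)$ are smooth away from $0$ and homogeneous of degree $0$. We identify them with Fourier multipliers. The range of $\Pi_\pm$ is spanned by $e_\pm:=(1,\pm c_s\xi/|\xi|,\lambda)$. If $\cP$ is the Leray projector and $e_0:=(-\varpi/\chi,0,1)$, then
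\begin{equation}\label{eq:Pi0}
\Pi_0y=(0,\cP v,0)+C_p^{-1}(C_v\vt-\varpi\rho)\,e_0.
\end{equation}
Define
$$\bB(\xi):=G^{-1}\cT(\xi)^*\cA_0^{-1}\cT(\xi),\qquad\bB^d(\xi):=\sum_k\Pi_k\bB(\xi)\Pi_k.$$
We denote by $\bB$ and $\bB^d$ the corresponding multipliers, which are of order two.

\begin{Lemma}\label{l:coeff}
The operator $\bB^d$ acts as $-\frac\mu h\Delta$ on the first term of \eqref{eq:Pi0}, as $-\frac{\bar\theta\kappa}{C_p}\Delta$ on the second one, and as $-\Gamma\Delta$ on the range of $\Pi_\pm$.
\end{Lemma}
\begin{proof}
The form $\la G\bB(\xi)y,y\ra$ is given by \eqref{eq:GK}. On the kernel of $\bA(\xi)$ we have $q=\xi\cdot v=0$, so it equals $|\xi|^2(\mu|v|^2+\bar\theta\kappa\vt^2)$, whereas $\la Gy,y\ra=h|v|^2+C_p\vt^2$. For $y=e_\pm$ we have $q=hc_s^2$ and $\la Gy,y\ra=2hc_s^2$, and the quotient of the two forms is $\Gamma|\xi|^2$.
\end{proof}

\subsection{A dispersive estimate}
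\begin{Lemma}\label{l:strichartz}
If $\d_t\phi\pm ic_s\Lambda\phi=\psi$ on $[0,T]\times\R^3$ then, uniformly in $T$,
$$\|\phi\|_{L^4_T(L^6)}\lesssim\|\phi(0)\|_{\dot H^{3/4}}+\|\phi\|_{L^2_T(\dot H^{7/4})}+\|\psi\|_{L^2_T(\dot H^{-1/4})}.$$
\end{Lemma}
\begin{proof}
We use the Strichartz inequality $\|e^{it\Lambda}\phi_0\|_{L^4(\R;L^6)}\lesssim\|\phi_0\|_{\dot H^{3/4}}$, see \cite[Chap. 8]{BCD}. Let $\phi_k$ and $\psi_k$ be the Littlewood-Paley blocks at frequency $2^k$. On an interval ${\mathcal I}$ of length at most $2^{1-2k}$, we get for any $t_0\in{\mathcal I}$
$$\|\phi_k\|_{L^4({\mathcal I};L^6)}\lesssim2^{3k/4}\bigl(\|\phi_k(t_0)\|_{L^2}+2^{-k}\|\psi_k\|_{L^2({\mathcal I};L^2)}\bigr).$$
If $T\leq2^{-2k}$, we take ${\mathcal I}=[0,T]$ and $t_0=0$. Otherwise we split $[0,T]$ into intervals of length between $2^{-2k}$ and $2^{1-2k}$, and choose $t_0$ in each of them so that $\|\phi_k(t_0)\|_{L^2}\leq2^k\|\phi_k\|_{L^2({\mathcal I};L^2)}$. We sum over the intervals using $\ell^2\subset\ell^4$, then over $k$ using $\|\phi\|_{L^4_T(L^6)}^2\lesssim\sum_k\|\phi_k\|_{L^4_T(L^6)}^2$.
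\end{proof}

\section{Global existence and uniform estimates}\label{s:global}

\subsection{A stability estimate}
\begin{Proposition}\label{p:stab}
There exist $\eta,C>0$, independent of $T$, such that any two solutions $W^1,W^2$ of \eqref{eq:W} on $[0,T]$ with $\|\nabla W^k\|_{X_T}\leq\eta$ satisfy
$$\|W^1-W^2\|_{X_T}\leq C\exp\Bigl(C\|(w^1,w^2)\|_{L^4_T(L^6)}^4\Bigr)\|W^1(0)-W^2(0)\|_{H^2}.$$
\end{Proposition}
\begin{proof}
The difference $W=(w,j):=W^1-W^2$ solves \eqref{eq:lin} with $Q:=Q(w^1)-Q(w^2)$ and $R:=R(w^1,g^1)-R(w^2,g^2)$. Set
$$\begin{gathered}
\cD:=\|\nabla w\|_{H^1}^2+\|g\|_{H^2_+}^2,\qquad N:=\|Q\|_{H^2}+\|R\|_{H^2_-},\\
\psi:=\|(w^1,w^2)\|_{L^6},\qquad\cG:=\|(\nabla g^1,\nabla g^2)\|_{H^1_+}.
\end{gathered}$$
By assumption, $\|w^k\|_Y+\|\nabla w^k\|_{L^\infty}\lesssim\eta$ and $\int_0^T\cG^2dt\lesssim\eta^2$.

\smallbreak\noindent\emph{1. The source terms.}
Both $Q$ and $\fr(w^1)-\fr(w^2)$ are of the form $\Phi(w^1,w^2)w$, with $\Phi$ smooth and $\Phi(0,0)=0$. By \eqref{eq:prod}, the $Y$ norm of such a term is at most $C\eta\|\nabla w\|_{H^1}$. Its $L^2$ norm is at most $C\psi\|w\|_{L^3}$. The rest of $R$ is
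$$(\cA(w^1)-\cA_0)g+(\cA(w^1)-\cA(w^2))g^2,$$
and its $H^2_-$ norm is at most $C(\eta\|g\|_{H^2_+}+\cG\|w\|_{H^2})$. As $\|w\|_{L^3}^2\lesssim\|w\|_{L^2}\|\nabla w\|_{L^2}$, we get
\begin{equation}\label{eq:N}
N^2\lesssim\eta^2\cD+\psi^2\|w\|_{L^2}\cD^{1/2}+\cG^2\|w\|_{H^2}^2.
\end{equation}

\noindent\emph{2. Derivatives of order at most one.}
Applying \eqref{eq:energy} and Proposition \ref{p:hypo} to $\d^\alpha W$ for $|\alpha|\leq1$, we obtain
\begin{gather}
\frac d{dt}\|W\|_{H^1}^2+c\|g\|_{H^1_+}^2\lesssim N\cD^{1/2},\label{eq:low}\\
\frac d{dt}\sum_{|\alpha|\leq1}\cK(\d^\alpha W)+c\|\nabla w\|_{H^1}^2\lesssim\|g\|_{H^2_+}^2+N^2.\label{eq:cross}
\end{gather}

\noindent\emph{3. Derivatives of order two.}
Here \eqref{eq:energy} would lose a derivative, so we use the symmetrizer. For $|\alpha|=2$,
$$\d_t\d^\alpha w+\sum_iF_i'(w^1)\d_i\d^\alpha w=J^*\d^\alpha(\cA_0g+R)-C_\alpha,$$
$$C_\alpha:=\sum_i\Bigl([\d^\alpha,F_i'(w^1)]\d_iw+\d^\alpha\bigl((F_i'(w^1)-F_i'(w^2))\d_iw^2\bigr)\Bigr).$$
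We have
$$\|C_\alpha\|_{L^2}\lesssim\|\nabla w^1\|_{L^\infty}\|\nabla^2w\|_{L^2}+\|\nabla^2F'(w^1)\|_{L^3}\|\nabla w\|_{L^6}+\|w\|_Y\|\nabla w^2\|_{H^2}\lesssim\eta\cD^{1/2}.$$
Moreover $\|\Sigma(w^1)-\Id\|_{L^\infty}\lesssim\eta$ and, by \eqref{eq:W} and \eqref{eq:R}, $\|\d_tw^1\|_{L^\infty}\lesssim\eta+\cG$. We test the above equation with $\Sigma(w^1)\d^\alpha w$, and that of $\d^\alpha j$ with $\d^\alpha j$. Up to the error due to $\Sigma(w^1)-\Id$, the sources combine as in \eqref{eq:energy}. Hence
\begin{multline}\label{eq:high}
\frac d{dt}\sum_{|\alpha|=2}\Bigl(\int\la\Sigma(w^1)\d^\alpha w,\d^\alpha w\ra\,dx+\|\d^\alpha j\|_{L^2}^2\Bigr)+c\|\nabla^2g\|_{L^2_+}^2\\
\lesssim N\cD^{1/2}+\eta\cD+\cG\|w\|_{H^2}\cD^{1/2}.
\end{multline}

\noindent\emph{4. Conclusion.}
Adding up \eqref{eq:low}, \eqref{eq:high} and a small multiple of \eqref{eq:cross}, we get a functional $\cE\approx\|W\|_{H^2}^2$ such that
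$$\frac d{dt}\cE+c\cD\lesssim N^2+N\cD^{1/2}+\eta\cD+\cG\,\cE^{1/2}\cD^{1/2}.$$
If $\eta$ is small, \eqref{eq:N} and Young's inequality give $\frac d{dt}\cE+\frac c2\cD\leq C(\psi^4+\cG^2)\cE$. Gronwall's lemma completes the proof.
\end{proof}

From now on $\eta$ is fixed, and so small that $\|\nabla W\|_{H^2}\leq\eta$ forces $w$ to take its values in $\frac12\cO$.

\begin{Corollary}\label{c:apriori}
Let $W$ be a solution on $[0,T]$ with data $W_0$, such that
\begin{equation}\label{eq:boot}
\|\nabla W\|_{X_T}\leq\eta\quad\hbox{and}\quad\|w\|_{L^4_T(L^6)}\leq L.
\end{equation}
Then
\begin{equation}\label{eq:apriori}
\|\Lambda^sW\|_{X_T}\leq Ce^{CL^4}\|\Lambda^sW_0\|_{H^2}\quad\hbox{for all }s\in[0,1].
\end{equation}
In particular, if the lifespan $T_{\max}$ is finite, then \eqref{eq:boot} cannot hold for all $T<T_{\max}$.
\end{Corollary}
\begin{proof}
For $s=0$, take $W^2=0$ in Proposition \ref{p:stab}. Next, take $W^2=W(\cdot+x_0)$. Dividing by $|x_0|$ and letting $x_0$ go to $0$ gives the case $s=1$. For $0<s<1$, we square the inequality and integrate it against $|x_0|^{-3-2s}dx_0$, using
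$$\int_{\R^3}|e^{ix_0\cdot\xi}-1|^2|x_0|^{-3-2s}dx_0=C(s)|\xi|^{2s}.$$
Finally, \eqref{eq:apriori} bounds the $H^3$ norm of $W$, so Lemma \ref{l:local} allows us to continue the solution.
\end{proof}

\subsection{A global existence result}
\begin{Theorem}\label{th:global}
Assume \eqref{eq:thermo}, and {\rm(A)} or {\rm(G)}. There exist $\eta_0,C>0$ such that, for any $W_0\in H^3$ with
\begin{equation}\label{eq:small}
\|W_0\|_{\dot H^{1/2}}+\|W_0\|_{\dot H^3}\leq\eta_0,
\end{equation}
System \eqref{eq:RHD}, in the form \eqref{eq:W}, has a unique global solution. It satisfies
$$\|\Lambda^sW\|_{X_\infty}\leq C\|\Lambda^sW_0\|_{H^2}\ \hbox{ for }s\in[0,1],\qquad\lim_{t\to\infty}\|W(t)\|_{L^\infty}=0.$$
\end{Theorem}
\begin{proof}
Lemma \ref{l:local} provides a maximal solution, which satisfies \eqref{eq:boot} with $L=1$ for small $T$. As long as it does, \eqref{eq:apriori} gives
$$\|\nabla W\|_{X_T}\lesssim\eta_0,\qquad\|w\|_{L^4_T(L^6)}\lesssim\|\Lambda^{1/2}W\|_{X_T}\lesssim\eta_0.$$
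For small $\eta_0$, this improves on \eqref{eq:boot}. By continuity, the solution is global and satisfies the claimed bounds.

These bounds, \eqref{eq:R} and \eqref{eq:prod} show that $\nabla j\in L^2(\R_+;H^1_+)$ and $\nabla\cS\in L^2(\R_+;H^1_-)$. They also show that $\nabla w$ and $\nabla\d_tw$ are in $L^2(\R_+;H^1)$, whence $\|\nabla w(t)\|_{H^1}\to0$. For fixed photon variables, let $\phi(t):=\|\nabla j(t)\|_{H^1(\R^3)}^2$. The transport equation gives $|\phi'|\leq2\|\nabla\cS\|_{H^1(\R^3)}\|\nabla j\|_{H^1(\R^3)}$. So $\phi'$ and $\bar\sigma\phi$ are integrable for $dt\,dm$. Therefore $\phi(t)\to0$ almost everywhere, and $\sup_t\phi\in L^1(m)$. Dominated convergence yields $\|\nabla j(t)\|_{H^1}\to0$, and we conclude by \eqref{eq:prod}.
\end{proof}

\begin{Remark}\label{r:scaling}
Write the unknown of the system rescaled by \eqref{eq:parabolic} as $\ep W^\ep$. Then $W(t,x):=\ep W^\ep(\ep^2t,\ep x)$ solves \eqref{eq:W}, and $\|W(0)\|_{\dot H^s}=\ep^{s-1/2}\|W^\ep(0)\|_{\dot H^s}$. The norms of $E^{1/2}$ and $L^4(L^6)$ are invariant. So Theorem \ref{th:global} is uniform in the mean free path, and \eqref{eq:small} reads
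$$\|W^\ep(0)\|_{\dot H^{1/2}}+\ep^{5/2}\|W^\ep(0)\|_{\dot H^3}\leq\eta_0.$$
\end{Remark}

\section{The viscous regime}\label{s:NS}

\subsection{Study of the limit system}
Given $W_0=(w_0,j_0)\in H^3$, let $y_0:=G^{-1}(w_0+J^*j_0)$. To a solution of \eqref{eq:NSF} we associate $\bar y:=(0,\bar v,0)+\bar\vt e_0$, and we prescribe $\bar y(0)=\Pi_0y_0$. By Lemma \ref{l:coeff}, System \eqref{eq:NSF} means that $\bar y=\Pi_0\bar y$ and
\begin{equation}\label{eq:ybar}
\d_t\bar y+\bB^d\bar y+\Pi_0(\bar v\cdot\nabla\bar y)=0.
\end{equation}
It is classical that there is a unique maximal solution in $\cC([0,T^*);H^3)$, and that it is global with $\bar v\in L^4(\R_+;L^6)$ if $\bar v(0)$ is small in $\dot H^{1/2}$, see \cite[Chap. 5]{BCD}. In fact $\bar v\in L^4(\R_+;L^6)$ whenever $T^*=\infty$, because the energy inequality makes $\|\bar v\|_{\dot H^{1/2}}$ small at some time.

Assume that $\|\bar v\|_{L^4_T(L^6)}\leq K$, and view \eqref{eq:ybar} as a linear equation for $\bar y$. We have
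$$\|\bar v\cdot\nabla\bar y\|_{L^2}\lesssim\|\bar v\|_{L^6}\|\nabla\bar y\|_{L^2}^{1/2}\|\nabla^2\bar y\|_{L^2}^{1/2}.$$
So energy estimates in $L^2$ and $\dot H^1$, and interpolation, give
\begin{equation}\label{eq:ybarest}
\|\bar y\|_{E^{1/2}_T}\leq C_K\|y_0\|_{\dot H^{1/2}},\qquad\|\bar y\|_{E^1_T}+\|\d_t\bar y\|_{L^2_T(L^2)}\leq C_K\|y_0\|_{\dot H^1}.
\end{equation}

Let $\cF_i(w)$ be the quadratic term in the Taylor expansion of $G^{-1}(Q_i(w)+\cT_i^*\fb(w))$ at $0$. The next lemma identifies the convection term.
\begin{Lemma}\label{l:conv}
We have $\Pi_0\div\cF(\bar y)=\Pi_0(\bar v\cdot\nabla\bar y)$.
\end{Lemma}
\begin{proof}
Fix $\xi\neq0$ and $y'=(\rho',v',\vt')$ in the kernel of $\bA(\xi)$. Then $\cT(\xi)y'=(\omega\cdot\xi)Jy'$. Hence $\sum_i\xi_i\la G\cF_i(w),y'\ra$ is the quadratic term of
\begin{equation}\label{eq:totalflux}
\sum_i\xi_i\bigl\la F_i(w)+J^*(\omega_i\fb(w)),y'\bigr\ra.
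\end{equation}
The first argument is the total flux of matter and of Planckian radiation, in the coordinates \eqref{eq:w}. Since $\chi\rho'=-\varpi\vt'$, the pairing with $y'$ of the vector that represents increments $(N_1,N_2,N_3)$ of mass, momentum and energy is $v'\cdot N_2+\vt'(N_3-hN_1/\bar n)$. Besides, by Lorentz covariance,
$$\textstyle\int\omega B(\theta/D)=\frac43a\theta^4\gamma u,\qquad\int\omega\otimes\omega\,B(\theta/D)=\frac13a\theta^4(\Id+4u\otimes u).$$
Let ${\mathfrak h}:=e+p+\frac43a\theta^4$. As $\xi\cdot v'=0$, we find that \eqref{eq:totalflux} equals
$$(\xi\cdot u)\bigl({\mathfrak h}\,u\cdot v'+({\mathfrak h}\gamma-hn/\bar n)\vt'\bigr).$$
Now ${\mathfrak h}\gamma-hn/\bar n=q(w)+C_v\vt-\varpi\rho+O(|w|^2)$, so the quadratic term is $(\xi\cdot v)(\la Gw,y'\ra+q(w)\vt')$. We have proved that $\Pi_0(\xi)\sum_i\xi_i(\cF_i(w)-v_iw)=0$ whenever $q(w)=0$. As $q(\bar y)=0$ and $\div\bar v=0$, the lemma follows.
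\end{proof}

Finally, the sound waves are described by
$$y_{ac}(t):=\sum_\pm e^{t(\mp ic_s\Lambda+\Gamma\Delta)}\Pi_\pm y_0.$$

\subsection{Existence for large data and strong convergence}
We first state our main result with unit mean free path. The role of the small parameter is then played by the size of the gradients.

\begin{Theorem}\label{th:NS}
Assume \eqref{eq:thermo}, and {\rm(A)} or {\rm(G)}. For all $M,K>0$ there exist $\delta_0,C>0$ with the following property. Let $W_0\in H^3$ and $T_0\in(0,T^*]$, possibly infinite, satisfy
$$\|W_0\|_{\dot H^{1/2}}\leq M,\qquad\delta:=\|\nabla W_0\|_{H^2}\leq\delta_0,\qquad\|\bar v\|_{L^4_{T_0}(L^6)}\leq K.$$
Then the solution of \eqref{eq:W} with data $W_0$ exists on $[0,T_0)$ and, with $y$ defined by \eqref{eq:y},
\begin{gather}
\|w-\bar y\|_{L^4_{T_0}(L^6)}+\|j-J\bar y\|_{L^4_{T_0}(L^6(\R^3;L^1(m)))}\leq C\delta^{1/2},\label{eq:conv1}\\
\|y-\bar y-y_{ac}\|_{L^\infty_{T_0}(\dot H^{1/2})\cap L^2_{T_0}(\dot H^{3/2})}\leq C\delta^{1/4}.\label{eq:conv2}
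\end{gather}
\end{Theorem}
\begin{proof}
Constants may depend on $M$ and $K$, but not on time, and we assume that $\delta_0\leq1$. Let $L:=1+\|\bar y\|_{L^4_{T_0}(L^6)}$. By \eqref{eq:ybarest}, $L\lesssim1$. Consider $T<T_0$ such that the solution exists on $[0,T]$ and satisfies \eqref{eq:boot}; this holds for small $T$ if $\delta_0<\eta$. Corollary \ref{c:apriori} and interpolation give
\begin{equation}\label{eq:unif}
\|\Lambda^sW\|_{X_T}\lesssim\delta^{2s-1}\quad\hbox{for }\tfrac12\leq s\leq1.
\end{equation}
By \eqref{eq:y}, $y$ obeys the same bounds as $w$, while $f$ and $y-w$ obey the same bounds as $g$. Since $\dot W^{1,3/2}\hookrightarrow\dot H^{1/2}$, we have
\begin{equation}\label{eq:ww}
\|w\|_{L^\infty_T(Y)}\lesssim\delta,\qquad\|w\otimes w\|_{L^2_T(\dot H^{1/2})}\lesssim\|w\|_{L^4_T(\dot H^1)}^2\lesssim1.
\end{equation}
Equations \eqref{eq:macro} and \eqref{eq:micro} hold with $Q=Q(w)$ and $R=R(w,g)$, and
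\begin{equation}\label{eq:Z}
\|Z\|_{L^2_T(\dot H^{-1/2})}\lesssim1,\qquad\|Z\|_{L^2_T(L^2\cap\dot H^{1/2})}\lesssim\delta.
\end{equation}
For the part of $Z$ that is linear in $g$, this is \eqref{eq:unif}. For $\div Q(w)$, the bounds in $\dot H^{\pm1/2}$ follow from \eqref{eq:prod} and \eqref{eq:ww}, and the bound in $L^2$ from $\|w\|_{L^\infty_T(L^3)}\|\nabla w\|_{L^2_T(L^6)}\lesssim\delta$.

Below, the sign $\equiv$ means equality up to a term that is $O(\delta)$ in $L^2_T(\dot H^{-1/2})$.

\smallbreak\noindent\emph{1. The Chapman-Enskog corrector.}
By Lemma \ref{l:structure}, the operator $\Xi_i:=(\cA_0^{-1}\cT_i)^*$ is bounded from $\cH$, $\cH_+$ and $\cH_-$ to $\R^5$. Applying it to \eqref{eq:micro} gives
$$\cT_i^*g=-\Xi_i\cT(\nabla)y-\d_t\Xi_if-\Xi_i\fr(w)-\Xi_i\bigl((\cA(w)-\cA_0)g+\omega\cdot\nabla f+JZ\bigr).$$
The last term is $O(\delta)$ in $L^2_T(\dot H^{1/2})$, by \eqref{eq:prod} and \eqref{eq:unif}--\eqref{eq:Z}. Next, the functions $-\Xi_i\fr$ and $\cT_i^*\fb$ have the same quadratic term. Hence
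$$Q_i(w)-\Xi_i\fr(w)-G\cF_i(w)=\Phi_i(w)(w\otimes w)$$
with $\Phi_i$ smooth and $\Phi_i(0)=0$. By \eqref{eq:ww}, this is also $O(\delta)$ in $L^2_T(\dot H^{1/2})$. Inserting these facts in \eqref{eq:macro}, we get
\begin{equation}\label{eq:CE}
\d_t(y+z_1)+\bA(\nabla)y+\bB y+\div\cF(w)\equiv0,\qquad z_1:=-G^{-1}\sum_i\d_i\Xi_if.
\end{equation}
By \eqref{eq:unif} with $s=1$, the corrector $z_1$ is $O(\delta)$ in $E_T^{1/2}\cap L^2_T(\dot H^{1/2})$. So $\bA(\nabla)z_1\equiv0$ and $\bB^dz_1\equiv0$.

\smallbreak\noindent\emph{2. Decoupling the modes.}
Let $P$ be the Fourier multiplier with symbol
$$P(\xi):=\sum_{k\neq l}\frac{\Pi_k\bB(\xi)\Pi_l}{i(c_k-c_l)|\xi|}\cdotp$$
It is homogeneous of degree $1$, and $[\bA(\nabla),P]=\bB-\bB^d$. By \eqref{eq:macro} and \eqref{eq:Z}, the function $z_2:=Py$ satisfies
$$\d_tz_2+\bA(\nabla)z_2=(\bB-\bB^d)y+PZ\equiv(\bB-\bB^d)y.$$
Moreover $z_2$ is $O(\delta)$ in $E^{1/2}_T$, so $\bB^dz_2\equiv0$. Adding to \eqref{eq:CE}, we see that $z:=y+z_1+z_2$ fulfills
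\begin{equation}\label{eq:z}
\d_tz+\bA(\nabla)z+\bB^dz+\div\cF(w)\equiv0,\qquad\|z-y\|_{E^{1/2}_T}\lesssim\delta.
\end{equation}

\noindent\emph{3. Dispersion.}
From \eqref{eq:macro}, we have $(\d_t\pm ic_s\Lambda)\Pi_\pm y=\Pi_\pm Z$. Interpolating in \eqref{eq:Z} gives $\|Z\|_{L^2_T(\dot H^{-1/4})}\lesssim\delta^{1/2}$. So Lemma \ref{l:strichartz} and \eqref{eq:unif} with $s=\frac34$ yield $\|\Pi_\pm y\|_{L^4_T(L^6)}\lesssim\delta^{1/2}$.

Next, $g$ is $O(\delta)$ in $L^\infty_T(\dot H^1)$ and in $L^2_T(\dot H^1_+)$, and both $\cH$ and $\cH_+$ embed in $L^1(m)$. Hence
\begin{equation}\label{eq:g}
\|w-y\|_{L^4_T(L^6)}\lesssim\|g\|_{L^4_T(L^6(\R^3;L^1(m)))}\lesssim\delta.
\end{equation}
Altogether,
\begin{equation}\label{eq:disp}
\|w-\Pi_0z\|_{L^4_T(L^6)}\lesssim\delta^{1/2}.
\end{equation}

\noindent\emph{4. Closing the estimates.}
By \eqref{eq:z}, \eqref{eq:ybar} and Lemma \ref{l:conv}, the difference $d:=\Pi_0z-\bar y$ satisfies
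\begin{equation}\label{eq:d}
\d_td+\bB^dd\equiv-\Pi_0\div(\cF(w)-\cF(\bar y)),\qquad\|d(0)\|_{\dot H^{1/2}}\lesssim\delta.
\end{equation}
By Lemma \ref{l:coeff}, this is a pair of heat equations. The data and the error term contribute $O(\delta)$ in $E^{1/2}_T$. The projector $\Pi_0$ is bounded on $L^3$, and $\|\nabla e^{t\Delta}\|_{L^3\to L^6}\lesssim t^{-3/4}$. So the Hardy-Littlewood-Sobolev inequality in time gives, for $t\leq T$,
$$\|d\|_{L^4_t(L^6)}\lesssim\delta+\|\cF(w)-\cF(\bar y)\|_{L^2_t(L^3)}.$$
Set $\phi:=\|w-\bar y\|_{L^6}$ and $\psi:=\|w\|_{L^6}+\|\bar y\|_{L^6}$. Together with \eqref{eq:disp}, we have obtained
$$\|\phi\|_{L^4(0,t)}\leq C\delta^{1/2}+C\|\phi\psi\|_{L^2(0,t)},\qquad\|\psi\|_{L^4(0,T)}\leq2L.$$
We split $[0,T]$ into at most $1+(4CL)^4$ intervals $[t_k,t_{k+1}]$ on which $C\|\psi\|_{L^4}\leq\frac12$. Then
$$\|\phi\|_{L^4(0,t_{k+1})}\leq2C\delta^{1/2}+4CL\|\phi\|_{L^4(0,t_k)},$$
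whence $\|w-\bar y\|_{L^4_T(L^6)}\lesssim\delta^{1/2}$ by induction.

If $\delta_0$ is small, this bound and \eqref{eq:unif} show that both inequalities in \eqref{eq:boot} are strict. By continuity and Corollary \ref{c:apriori}, the solution exists on $[0,T_0)$ and all the above bounds hold with $T=T_0$. As $j-J\bar y=g+J(w-\bar y)$, Inequality \eqref{eq:conv1} follows from \eqref{eq:g}.

\smallbreak\noindent\emph{5. The critical norm.}
The function $\Psi:=\cF(w)-\cF(\bar y)$ is $O(\delta^{1/2})$ in $L^2_T(L^3)$. Its gradient is $O(1)$ in $L^2_T(L^{3/2})$, because $w$ and $\bar y$ are bounded in $L^4_T(\dot H^1)$. Since
$$\|\Psi\|_{\dot H^{1/2}}^2\leq\|\Psi\|_{L^3}\|\Lambda\Psi\|_{L^{3/2}}\lesssim\|\Psi\|_{L^3}\|\nabla\Psi\|_{L^{3/2}},$$
we get $\|\Psi\|_{L^2_T(\dot H^{1/2})}\lesssim\delta^{1/4}$. The energy estimate for \eqref{eq:d} then gives $\|d\|_{E^{1/2}_T}\lesssim\delta^{1/4}$.

It remains to treat the acoustic modes. Their source $\Pi_\pm\div\cF(\bar y)$ is not small, but it varies slowly. We set $z_\pm:=(\pm ic_s\Lambda)^{-1}\Pi_\pm\div\cF(\bar y)$, and deduce from \eqref{eq:z} that
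$$(\d_t\pm ic_s\Lambda-\Gamma\Delta)\bigl(\Pi_\pm(z-y_{ac})+z_\pm\bigr)\equiv-\Pi_\pm\div\Psi+(\d_t-\Gamma\Delta)z_\pm.$$
The function $z_\pm$ is the image of $\bar y\otimes\bar y$ by a multiplier of degree $0$. By \eqref{eq:ybarest} and H\"older's inequality,
$$\|\nabla(\bar y\otimes\bar y)\|_{L^\infty_T(L^{3/2})}+\|(\d_t,\nabla^2)(\bar y\otimes\bar y)\|_{L^2_T(L^{3/2})}\lesssim\delta^2.$$
As $L^{3/2}\hookrightarrow\dot H^{-1/2}$, it follows that $\|z_\pm\|_{E^{1/2}_T}\lesssim\delta^2$ and $(\d_t-\Gamma\Delta)z_\pm\equiv0$. The initial value of $\Pi_\pm(z-y_{ac})+z_\pm$ is $O(\delta)$ in $\dot H^{1/2}$. So the energy estimate gives $\|\Pi_\pm(z-y_{ac})\|_{E^{1/2}_T}\lesssim\delta^{1/4}$. Together with the bounds on $d$ and $z-y$, this proves \eqref{eq:conv2}.
\end{proof}

We now return to the scaling of Subsection \ref{ss:viscous}, with the notation of Remark \ref{r:scaling}. Let $y^\ep_{ac}$ be defined as $y_{ac}$, with $c_s/\ep$ instead of $c_s$ in the exponential.

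\begin{Corollary}\label{c:NS}
Let $W_0\in H^3$ be arbitrary. Let $T<T^*$, or $T=\infty$ if $T^*=\infty$. For small enough $\ep$, System \eqref{eq:RHD} rescaled by \eqref{eq:parabolic} has a unique solution $\ep W^\ep$ on $[0,T)$ with $W^\ep(0)=W_0$, and
$$\|w^\ep-\bar y\|_{L^4_T(L^6)}+\|j^\ep-J\bar y\|_{L^4_T(L^6(\R^3;L^1(m)))}\leq C\ep^{1/4},\qquad\|y^\ep-\bar y-y^\ep_{ac}\|_{E^{1/2}_T}\leq C\ep^{1/8}.$$
The rate $\ep^{1/4}$ is sharp whenever $y_0\neq\Pi_0y_0$.
\end{Corollary}
\begin{proof}
System \eqref{eq:NSF} is invariant under the rescaling of Remark \ref{r:scaling}. So Theorem \ref{th:NS} applies with $M$ and $K$ independent of $\ep$, and $\delta\lesssim\ep^{1/2}$.

By the second inequality, $(y^\ep-\bar y)(\ep t)$ converges in $L^\infty(0,1;\dot H^{1/2})$ to $\sum_\pm e^{\mp ic_st\Lambda}\Pi_\pm y_0$. If this wave is not $0$, then $\|y^\ep-\bar y\|_{L^4(0,\ep;L^6)}\gtrsim\ep^{1/4}$ by lower semicontinuity. On the other hand, $\|w^\ep-y^\ep\|_{L^4_T(L^6)}\lesssim\ep^{1/2}$ by \eqref{eq:g}.
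\end{proof}

\begin{Remark}
The time $T^*$ only depends on the solenoidal part of the initial total momentum. If that part is small in $\dot H^{1/2}$, we get global solutions for small $\ep$, however large the compressible, thermal and remaining radiative components of $W_0$ may be. Theorem \ref{th:NS} also applies to data $W_0^\ep$ that are merely bounded in $\dot H^{1/2}$ with $\ep^{5/2}\|W_0^\ep\|_{\dot H^3}\to0$, provided $K$ is uniform.
\end{Remark}

\section{The equilibrium and non-equilibrium diffusion regimes}\label{s:LMH}

We now turn to System \eqref{eq:RHDc}. In this section $e,p,\sigma_a,\sigma_s$ are smooth on $(0,\infty)^2$, Gibbs' relation holds, and $p_n,e_\theta,\sigma_a,\sigma_s$ are positive. Intensities are viewed as $L^2(\bS^2)$-valued functions.

\begin{Theorem}\label{th:LMH}
Let $n_0>0$, $\theta_0>0$ and $I_0\geq0$, with $(n_0-\bar n,u_0,\theta_0-\bar\theta,I_0-\bar B)\in H^3$. In the equilibrium regime (resp. the non-equilibrium regime), there exists $T>0$ such that, for all small $\ep$, System \eqref{eq:RHDc} has a unique solution on $[0,T]$ with these data. Its deviation from the constant state is bounded in $\cC([0,T];H^3)$, uniformly in $\ep$.

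As $\ep\to0$, it converges in $L^q_T(H^s_{loc})$, for all $q<\infty$ and $s<3$, to $(n,u,\theta,E_r/4\pi)$, where $(n,u,\theta,E_r)$ solves \eqref{eq:LMH} with \eqref{eq:eq} (resp. with \eqref{eq:noneq}). At $t=0$ we have
$$\textstyle n=n_0,\qquad u=u_0,\qquad e+E_r=e(n_0,\theta_0)+\int I_0,$$
and also $\theta=\theta_0$ in the non-equilibrium regime.
\end{Theorem}

The proof occupies the rest of the section. It applies without change on the torus.

\subsection{Structure of the equations}
Let $b:=B(\theta)$ and $V:=(n,u,b)$, and let $U$ be the deviation of $(V,I)$ from the constant state. We perform the substitution \eqref{eq:subst} in \eqref{eq:sym} and divide the first and last lines by $\ep$. Then we multiply the first two lines by $4b$ and the last one by $\theta=4b/B'(\theta)$. We get
\begin{equation}\label{eq:V}
A^0_\ep(V)\d_tV+\sum_iA^i_\ep(V)\d_iV=\Bigl(0,\,-4bM_{\ep u}\int(\omega-\ep Du)S,\ \fq\Bigr).
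\end{equation}
The matrices are symmetric and smooth in $(\ep,V)$, and $A_0^0$ is diagonal and positive. By \eqref{eq:K},
\begin{equation}\label{eq:q}
\fq:=-\frac1\ep\int DS=\frac{\sigma_a^\ep}{\ep^2}\,\zeta,\qquad\zeta:=\int D^2I-4\pi b.
\end{equation}
For small fixed $\ep$, this is a symmetric hyperbolic system for $U$ with values in a Hilbert space. By \cite{Ka}, or by the argument of the appendix, it has a unique local $H^3$ solution. That solution may be continued as long as $\|U\|_{H^3}$ is bounded and $V$ stays in a compact set on which $n,b>0$ and $A^0_\ep$ is positive.

Let $b_\sharp:=b$ in the equilibrium regime, and $b_\sharp:=\frac1{4\pi}\int I$ in the other one. In this section we set $g:=I-b_\sharp$ and $\cA:=\sigma_a^0+\sigma_s^0(\Id-K_0)$. In both regimes, $\cA$ is coercive on the space where $g$ takes its values. As $\ep S$ is smooth in $\ep$, we have
\begin{equation}\label{eq:S}
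S=-\ep^{-1}\cA g+\Phi_\ep(V,I),
\end{equation}
where $\Phi$ is smooth in $(\ep,V)$, affine in $I$, and vanishes at the constant state.

\subsection{Uniform estimates}
\begin{Proposition}\label{p:LMH}
Let $M>0$ and let ${\mathcal V}$ be a compact subset of $\{n>0,\,b>0\}$. There exist $T_1,\eta_1,C>0$ such that, if $V(0)$ takes its values in ${\mathcal V}$, $\|U(0)\|_{H^3}\leq M$ and $\ep+\|g(0)\|_{H^2}\leq\eta_1$, then the solution exists on $[0,T_1]$ and
$$\|U\|_{L^\infty_{T_1}(H^3)}+\ep^{-1}\|g\|_{L^2_{T_1}(H^3)}\leq C.$$
Moreover, $V$ stays in a compact subset of $\{n>0,\,b>0\}$ that depends only on ${\mathcal V}$.
\end{Proposition}
\begin{proof}
Let $\cE$ be the square of the $H^3$ norm of $U$, with the fluid part weighted by $A^0_\ep(V)$. Fix a compact neighborhood ${\mathcal V}'$ of ${\mathcal V}$, and $C_0$ such that $C_0^{-1}\|U\|_{H^3}^2\leq\cE\leq C_0\|U\|_{H^3}^2$ when $V\in{\mathcal V}'$ and $\ep$ is small. We work on an interval $[0,t]\subset[0,1]$ on which
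\begin{equation}\label{eq:boot2}
V\in{\mathcal V}'\quad\hbox{and}\quad\cE\leq C_0M^2+1,
\end{equation}
and allow constants to depend on these bounds. Let $\cG:=\ep^{-1}\|g\|_{H^3}$. From \eqref{eq:V}--\eqref{eq:S} and the smoothness of $(D-1)/\ep$, we get
\begin{equation}\label{eq:basic}
\|S\|_{H^3}+\Bigl\|\fq+\frac1\ep\int S\Bigr\|_{H^3}+\bigl\|\d_tV-(A^0_\ep)^{-1}(0,0,\fq)\bigr\|_{H^2}\lesssim1+\cG.
\end{equation}

\noindent\emph{1. The energy estimate.}
We apply $\d^\alpha$, $|\alpha|\leq3$, to \eqref{eq:V} and to the transfer equation. The usual commutator estimates give
$$\frac12\frac d{dt}\cE\leq(\fq,b-\bar B)_{H^3}+\frac1\ep(S,I-\bar B)_{H^3}+C\bigl(1+\cG+\|\d_tV\|_{H^2}\bigr).$$
Let us write $I=b_\sharp+g$. In the equilibrium regime $b_\sharp=b$, and in the other one $\|\fq\|_{H^3}\lesssim1$. In both cases, \eqref{eq:basic} shows that the two scalar products add up to $\ep^{-1}(S,g)_{H^3}+O(1+\cG)$. By \eqref{eq:S},
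$$\ep^{-1}(S,g)_{H^3}\leq-c\cG^2+C\ep^{-2}\|g\|_{H^2}\|g\|_{H^3}+C\cG.$$
Interpolating $H^2$ between $L^2$ and $H^3$, we obtain
\begin{equation}\label{eq:E3}
\frac d{dt}\cE+c\cG^2\lesssim1+\ep^{-2}\|g\|_{L^2}^2+\|\d_tV\|_{H^2}.
\end{equation}

\noindent\emph{2. The heat exchange.}
We claim that
\begin{equation}\label{eq:dtV}
\int_0^t\|\d_tV\|_{H^2}\,dt'\lesssim\eta_1+\int_0^t(1+\cG)\,dt'.
\end{equation}
By \eqref{eq:basic}, it suffices to bound $\fq$ in $L^1_t(H^2)$, and only the equilibrium regime needs a proof. There,
$$\d_t\zeta=\frac1\ep\int D^2S-\frac1\ep\int D^2\omega\cdot\nabla(g+b)+\int\d_t(D^2)I-4\pi\d_tb.$$
We have $\int D^2\omega=O(\ep)$ and $\d_uD=O(\ep)$. So \eqref{eq:q} and \eqref{eq:basic} give
$$\bigl\|\d_t\zeta+\ep^{-2}k\sigma_a\zeta\bigr\|_{H^2}\lesssim1+\cG,\qquad k=k_\ep(V,I)=1+4\pi\bigl[(A_\ep^0)^{-1}\bigr]_{bb}+O(\ep)\geq\tfrac12.$$
The function $\nabla(k\sigma_a)$ is bounded in $H^2$. Hence, for $|\alpha|\leq2$,
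$$\frac d{dt}\|\d^\alpha\zeta\|_{L^2}+c\ep^{-2}\|\d^\alpha\zeta\|_{L^2}\lesssim1+\cG+\ep^{-2}\|\zeta\|_{H^{|\alpha|-1}},$$
the last term being absent if $\alpha=0$. Since $\|\zeta(0)\|_{H^2}\lesssim\eta_1$, integrating in time and arguing by induction on $|\alpha|$ proves \eqref{eq:dtV}.

\smallbreak\noindent\emph{3. Conclusion.}
We have
$$\d_tg+\ep^{-1}\omega\cdot\nabla g+\ep^{-2}\cA g=\ep^{-1}(\Phi_\ep-\omega\cdot\nabla b_\sharp)-\d_tb_\sharp.$$
In the non-equilibrium regime, the last term is orthogonal to $g$. So in both regimes,
$$\frac d{dt}\|g\|_{L^2}^2+c\ep^{-2}\|g\|_{L^2}^2\lesssim1+\|\d_tV\|_{L^2}.$$
Combining this with \eqref{eq:E3}, \eqref{eq:dtV} and Young's inequality, we find
$$\cE(t)+c\int_0^t\cG^2dt'\leq C_0M^2+C(\eta_1+t),\qquad\|V(t)-V(0)\|_{L^\infty}\leq C(\eta_1+\sqrt t).$$
If $\eta_1$ and $T_1$ are small and $t\leq T_1$, this improves on \eqref{eq:boot2}. A continuity argument ends the proof.
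\end{proof}

\subsection{The initial layer}
In Theorem \ref{th:LMH}, $g(0)$ is not small. We use the fast time $s=t/\ep^2$. The system for $U$ then has coefficients and sources that are smooth in $\ep$, and all its space derivatives carry a factor $\ep$. For $\ep=0$, it reduces to the differential equations
$$\d_sn=0,\qquad\d_su=0,\qquad e_\theta\d_s\theta=\sigma_a^0\Bigl(\int I-a\theta^4\Bigr),\qquad\d_sI=-\cA g.$$
We claim that their solution $U^0$ is bounded in $H^3$ on $\R_+$, that $V^0$ stays in a compact subset of $\{n>0,\,b>0\}$, and that $\|g^0(s)\|_{H^3}\to0$.

In the non-equilibrium regime, $V^0$ and $b_\sharp$ are constant in time. In the equilibrium regime, $e_*:=e+\int I$ is conserved, so that
$$e_\theta\d_s\theta=\sigma_a\bigl(e_*-e(n_0,\theta)-a\theta^4\bigr).$$
The last factor has a negative derivative in $\theta$. It is negative for large $\theta$, and positive for small $\theta$ because $I_0\geq0$. Its unique zero $\theta_*$ is thus a smooth function of $(n_0,\theta_0,\int I_0)$, and $\theta$ tends to it monotonically. As this equilibrium is linearly stable, $\theta-\theta_*$ and its derivatives with respect to the data decay exponentially, uniformly on compact sets. Hence $\theta-\theta_*$ and $\d_sb_\sharp$ decay exponentially in $H^3$. In both regimes $\d_sg+\cA g=-\d_sb_\sharp$, and the claim follows by estimating the derivatives of $g$ successively.

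Next, for any fixed $s_0$, the solution $U^\ep$ exists for $s\leq s_0$ if $\ep$ is small, and tends to $U^0$ in $\cC([0,s_0];H^3)$. Indeed, let $\widetilde U^\ep$ be a mollification of $U^0$ in $x$ at scale $\sqrt\ep$. It tends to $U^0$ in $\cC^1([0,s_0];H^3)$, and $\ep\|\widetilde U^\ep\|_{H^4}\to0$. So it solves the $\ep$-system up to an error that goes to $0$ in $\cC([0,s_0];H^3)$. The $H^3$ energy estimate for $U^\ep-\widetilde U^\ep$ has constants independent of $\ep$, and gives the assertion.

We take $M:=1+\sup_s\|U^0(s)\|_{H^3}$, and for ${\mathcal V}$ a compact neighborhood of the range of $V^0$. Then we choose $s_0$ such that $\|g^0(s_0)\|_{H^2}\leq\eta_1/2$. For small $\ep$, Proposition \ref{p:LMH} applies from time $\ep^2s_0$. The layer contributes $O(\sqrt{s_0})$ to $\ep^{-1}\|g\|_{L^2(H^3)}$. Therefore, with $T:=T_1$,
\begin{equation}\label{eq:unifLMH}
\|U^\ep\|_{L^\infty_T(H^3)}+\ep^{-1}\|g^\ep\|_{L^2_T(H^3)}\leq C.
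\end{equation}

\subsection{Convergence}
By \eqref{eq:unifLMH}, the radiative flux $\ep^{-1}\int\omega I^\ep=\ep^{-1}\int\omega g^\ep$ is bounded in $L^2_T(H^3)$. So the densities of mass, total momentum and total energy have time derivatives bounded in $L^2_T(H^2)$. By Ascoli's theorem they converge, up to extraction, locally uniformly on $[0,T]\times\R^3$. Up to $O(\ep+\|g^\ep\|_{L^2(\bS^2)})$, they are equal to
$$\bigl(n,\ nu,\ \tfrac12n|u|^2+e+4\pi b_\sharp\bigr).$$
In the equilibrium regime, these quantities determine $V$. In the other one, $\d_tV^\ep$ is bounded in $L^2_T(H^2)$ by \eqref{eq:basic}, so $V^\ep$ is compact too, and the total energy determines $b_\sharp$. Interpolating with \eqref{eq:unifLMH}, we get the claimed convergence along a subsequence, with $E_r:=4\pi\lim b_\sharp^\ep$. We also get the initial conditions.

To identify the flux, we use \eqref{eq:S} to write
$$\ep\d_t\int\omega I^\ep+\div\int\omega\otimes\omega\,I^\ep=-\frac{\sigma_1}\ep\int\omega I^\ep+\int\omega\,\Phi_\ep(V^\ep,I^\ep).$$
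By \eqref{eq:K}, the function $\ep S$ is $O(\ep^2)$ when evaluated at the limit $V$ and at
$$I=\frac{E_r}{4\pi D^4}=\frac{E_r}{4\pi}(1+4\ep u\cdot\omega)+O(\ep^2).$$
Comparing with \eqref{eq:S} gives $\Phi_0(V,E_r/4\pi)=\sigma_1E_r\,u\cdot\omega/\pi$. So \eqref{eq:flux} holds weakly in $L^2_T(H^3)$, and \eqref{eq:LMH} follows from the conservation laws. In the equilibrium regime, \eqref{eq:eq} holds by definition of $b_\sharp$. In the other one, \eqref{eq:noneq} is the limit of the last line of \eqref{eq:V}.

Finally, the limit is unique. Indeed \eqref{eq:flux} shows that $\nabla E_r\in L^2_T(H^3)$, so all the first derivatives of the limit, in space and time, are in $L^2_T(L^\infty)$. Both limit systems consist of a symmetric hyperbolic part and of a uniformly parabolic equation for $E_r$, whose dissipation absorbs the coupling terms. The $L^2$ energy estimate for the difference of two such solutions and Gronwall's lemma thus give uniqueness. Hence the whole family converges, and Theorem \ref{th:LMH} is proved.\qed

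\appendix
\section{Local existence}

As the opacity may be unbounded, we give a proof of the following result.
\begin{Lemma}\label{l:local}
Let $W_0\in H^3$, with $w_0$ taking its values in a compact set $\cO'\subset\cO$. Then \eqref{eq:W} has a unique solution on some interval $[0,T]$, where $T>0$ depends only on $\cO'$ and on a bound for $\|W_0\|_{H^3}$.
\end{Lemma}
\begin{proof}
Let $T\leq1$ and $M_1\geq\|W_0\|_{H^3}$. Consider the set of functions $\tilde w$ such that
$$\tilde w(0)=w_0,\qquad\|\tilde w\|_{L^\infty_T(H^3)}\leq M_1,\qquad\|\d_t\tilde w\|_{L^2_T(H^2)}\leq M_2.$$
It is complete for the distance of $L^\infty_T(L^2)$. If $M_2\sqrt T$ is small, its elements take their values in a fixed compact subset of $\cO$. Given $\tilde w$, we solve successively the linear equations
$$\d_tj+\omega\cdot\nabla j=-\cS,\quad\cS:=\cA(\tilde w)(j-\fb(\tilde w)),\qquad\d_tw+\sum_iF_i'(\tilde w)\d_iw=J^*\cS,$$
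with data $W_0$. The first one is a bounded perturbation of free transport; in case (A) this is so for each fixed $\nu$, and the estimates below are obtained for fixed $\nu$ and then integrated. For $1\leq|\alpha|\leq3$,
$$\|[\d^\alpha,\cA(\tilde w)]j\|_{L^2_-}\leq C(M_1)\|j\|_{H^{|\alpha|-1}_+}.$$
So the coercivity of $\cA(\tilde w)$ and induction on $|\alpha|$ give
$$\|j\|_{\cC([0,T];H^3)}+\|j\|_{L^2_T(H^3_+)}+\|\cS\|_{L^2_T(H^3_-)}\leq C(M_1).$$
The second equation is symmetrized by $\Sigma(\tilde w)$. Hence $w\in\cC([0,T];H^3)$ and
$$\|w\|_{L^\infty_T(H^3)}\leq C_0e^{C(M_1)T+CM_2\sqrt T}\bigl(\|w_0\|_{H^3}+C(M_1)\sqrt T\bigr).$$
If the right-hand side is at most $M_1$, the equation gives $\|\d_tw\|_{L^2_T(H^2)}\leq C(M_1)$. Choosing $M_1$, then $M_2$, then $T$, we see that our set is stable under $\tilde w\mapsto w$.

For two functions $\tilde w^1$ and $\tilde w^2$, the $L^2$ energy estimate for $j^1-j^2$ and the bound on $j^2$ in $L^2_T(L^\infty_+)$ give
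$$\|\cS^1-\cS^2\|_{L^2_T(L^2_-)}\leq C(M_1)\|\tilde w^1-\tilde w^2\|_{L^\infty_T(L^2)}.$$
It follows that $\|w^1-w^2\|_{L^\infty_T(L^2)}\leq C(M_1)\sqrt T\|\tilde w^1-\tilde w^2\|_{L^\infty_T(L^2)}$. So the map is a contraction for small $T$, and its fixed point is the desired solution. The same estimate gives uniqueness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BDN} X. Blanc, B. Ducomet and \v S. Ne\v casov\'a, Global existence of a radiative Euler system coupled to an electromagnetic field, arXiv:1705.07852.
\bibitem{BD} C. Buet and B. Despr\'es, Asymptotic analysis of fluid models for the coupling of radiation and hydrodynamics, \emph{J. Quant. Spectrosc. Radiat. Transfer} 85 (2004).
\bibitem{CGT} K. Carrapatoso, I. Gallagher and I. Tristani, The Navier-Stokes limit of kinetic equations for low regularity data, arXiv:2503.12046.
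\bibitem{CDM} J. A. Carrillo, R. Duan and A. Moussa, Global classical solutions close to equilibrium to the Vlasov-Fokker-Planck-Euler system, \emph{Kinet. Relat. Models} 4 (2011).
\bibitem{D} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier-Stokes equations, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 35 (2002).
\bibitem{DD} R. Danchin and B. Ducomet, Diffusive limits for a barotropic model of radiative flow, arXiv:1509.02742.
\bibitem{DG} B. Desjardins and E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, \emph{Proc. R. Soc. Lond. A} 455 (1999).
\bibitem{DN} B. Ducomet and \v S. Ne\v casov\'a, Diffusion limits in a model of radiative flow, \emph{Ann. Univ. Ferrara} 61 (2015).
\bibitem{GT} I. Gallagher and I. Tristani, On the convergence of smooth solutions from Boltzmann to Navier-Stokes, \emph{Ann. H. Lebesgue} 3 (2020).
\bibitem{Ga} L. Gavassino, Dispersion relations of relativistic radiation hydrodynamics, arXiv:2412.00275.
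\bibitem{GL} P. Gervais and B. Lods, Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap, arXiv:2304.11698.
\bibitem{Guo} Y. Guo, The Boltzmann equation in the whole space, \emph{Indiana Univ. Math. J.} 53 (2004).
\bibitem{HN} B. Hanouzet and R. Natalini, Global existence of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, \emph{Arch. Ration. Mech. Anal.} 169 (2003).
\bibitem{JLN} P. Jiang, F. Li and J. Ni, Global well-posedness and optimal decay rates of classical solutions to the compressible Navier-Stokes-Fourier-$P_1$ approximation model in radiation hydrodynamics, arXiv:2412.17017.
\bibitem{JLZ1} Q. Ju, L. Li and Z. Zhang, Non-equilibrium-diffusion limit of the compressible Euler radiation model, arXiv:2312.15208.
\bibitem{JLZ2} Q. Ju, L. Li and Z. Zhang, Hilbert expansion of the coupled radiation-Euler in the equilibrium regime, arXiv:2609.15410.
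\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975).
\bibitem{LPV} C. Lattanzio, R. G. Plaza and J. M. Valdovinos, Dissipative structure and decay rate for an inviscid non-equilibrium radiation hydrodynamics system, arXiv:2510.25663.
\bibitem{LNX} F. Li, J. Ni and Z. Xin, Enhanced stability and asymptotic limits to the non-isentropic compressible fluid-particle interaction model with thermal effects, arXiv:2607.17115.
\bibitem{LMH} R. B. Lowrie, J. E. Morel and J. A. Hittinger, The coupling of radiation and hydrodynamics, \emph{Astrophys. J.} 521 (1999).
\bibitem{MM} D. Mihalas and B. Weibel-Mihalas, \emph{Foundations of Radiation Hydrodynamics}, Oxford University Press, 1984.
\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985).
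\bibitem{Si} J. Silk, Cosmic black-body radiation and galaxy formation, \emph{Astrophys. J.} 151 (1968).
\bibitem{Th} L. H. Thomas, The radiation field in a fluid in motion, \emph{Quart. J. Math.} 1 (1930).
\bibitem{We} S. Weinberg, Entropy generation and the survival of protogalaxies in an expanding universe, \emph{Astrophys. J.} 168 (1971).
\bibitem{Y} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, \emph{Arch. Ration. Mech. Anal.} 172 (2004).
\bibitem{ZZ} H. Zhao and B. Zhu, Global smooth radially symmetric solutions to a multidimensional radiation hydrodynamics model, arXiv:2409.14701.
\bibitem{ZJ} X. Zhong and S. Jiang, Local existence and finite-time blow-up in multidimensional radiation hydrodynamics, \emph{J. Math. Fluid Mech.} 9 (2007).
\end{thebibliography}

\end{document}
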